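\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Cone Algorithm Jets: The Jet Width from the Jet Cross Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dependence of the inclusive jet cross section on the cone size $R$ and
the distribution of energy inside a jet are normally calculated separately.
We show that, when overlapping stable cones are resolved by a maximum
principle, the first determines the second moment of the second. The mean jet
width is exactly $s/(2n+s)$, where $s$ is the logarithmic slope of the
integrated cross section in $R$ and $n$ is its spectral index. This holds for
any process and cone size, to all orders and after hadronization. For small
cones it yields the width at order $\alpha_s^2$ analytically, with the
next-to-leading logarithms of $R$ resummed, in both $e^+e^-$ and hadronic
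collisions. For any other jet algorithm the same argument gives a lower bound
on the width.
\end{abstract}
\maketitle

\section{Introduction}

Energetic quarks and gluons reach the detector as jets, whether they are
produced in $e^+e^-$ annihilation, in $ep$ scattering or in hadronic
collisions. To use a jet in place of a parton we must know how much of the
parton's energy it contains and how that energy is arranged. Two measurements
address these questions. One is the dependence of the inclusive cross section
on the cone size $R$. The other is the profile $F(r)$, the fraction of the
jet's transverse energy $E_T$ that lies within a distance $r$ of its axis.

Chay and Ellis~\cite{chayellis} calculated both at order $\alpha_s$ in
$e^+e^-$ annihilation with the Snowmass cone algorithm~\cite{snowmass}, and
compared them with the hadronic results of Ref.~\cite{eks}. The $e^+e^-$ cross
section was found to rise with $R$ at large $E_T$ and to fall at small $E_T$,
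while the hadronic one rises. The $e^+e^-$ jets were found to be narrower, as
had been observed by OPAL~\cite{opal}. These differences were traced to
kinematics, to initial-state radiation and to the proportion of gluon jets.

The two calculations have since advanced at different rates. For the cross
section, the logarithms of $R$ have been resummed~\cite{smallR}, their
structure beyond leading order is understood~\cite{vanbeekveld,lmz}, and
hadronic predictions are available at next-to-next-to-leading order with
matching logarithmic accuracy~\cite{generet}. For the profile, a series of
resummations~\cite{shapes} has reached next-to-leading logarithms with
one-loop matching~\cite{crw}, and the jet mass and angularities of inclusive
jets have been treated similarly~\cite{angularities}. Higher fixed orders can
be obtained numerically from three-jet calculations~\cite{threejet}. We know
of no analytic result at order $\alpha_s^2$ for any moment of the profile of
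inclusive cone jets. A direct calculation would require integrating over three
partons with the jet boundary and the moving axis imposed. Two-loop results
do exist for energy correlators~\cite{dmz,projected}, which need no axis.

In this paper we show that the two measurements are not independent. The
stable cone condition leaves open what to do when several cones compete for
the same particles. If this is settled by a maximum principle, the mean width
of the jets is a derivative of the inclusive cross section. The relation holds
event by event, so it includes initial-state radiation, hadronization and the
underlying event. Combined with collinear factorization, it gives the width at
order $\alpha_s^2$ with no three-parton integration.

The scope of the result is as follows. It concerns one radial moment of $F(r)$
for each member of a family of cone algorithms, and not the whole function.
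Our rule for competing cones differs from that of Ref.~\cite{chayellis}. For
their rule, and for the anti-$k_T$ algorithm~\cite{antikt}, we obtain an
inequality instead of an equality.

In Section II we describe how the kinematics of the two kinds of collision
enter. In Section III we define the jets. In Section IV we derive the $R$
dependence of the cross section. In Section V we obtain the jet width, compare
$e^+e^-$ and hadronic collisions, and treat other algorithms. The final
section summarizes the results.

\section{Kinematic Differences}

We use hadron collider variables for both processes. Particle $i$ has
transverse energy $E_i$ and position ${\bf r}_i=(\eta_i,\phi_i)$, and
$|{\bf r}_i-{\bf r}_j|$ is the usual distance in pseudorapidity and azimuth.
The subscript $T$ is omitted from now on, and all cross sections are
integrated over $\eta$.

For small cones the process enters only through $H_f(E,\mu)$, the
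$\overline{\rm MS}$ cross section for producing a parton of type $f$ with
transverse energy $E$. Here $f=g$ denotes a gluon and $f=q$ the sum over
massless quarks and antiquarks. These are the functions that appear in
inclusive hadron production, and they obey
\begin{equation}
\frac{dH_{f'}(E,\mu)}{d\ln\mu^2}
=-\sum_f\int_0^1\frac{dy}{y}\,P_{f'f}(y)\,H_f(E/y,\mu).
\label{Hevol}
\end{equation}
The timelike splitting functions $P=a_sP^{(1)}+a_s^2P^{(2)}+\cdots$ are
known~\cite{splitting}. We use
\begin{equation}
a_s=\frac{\alpha_s(\mu)}{2\pi},\qquad
\frac{da_s}{d\ln\mu^2}=\beta(a_s)=-\beta_0a_s^2+\cdots,\qquad
\beta_0=\frac{11C_A-2n_f}{6}.
\end{equation}

In hadronic collisions the $H_f$ fall steeply with $E$ and contain gluons at
lowest order. Their one-loop corrections are given in Ref.~\cite{aversa}. In
$e^+e^-$ annihilation through a photon the total energy $Q$ is fixed. A parton
with energy $x_EQ/2$ and polar angle $\vartheta$ has
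$E=\frac12x_EQ\sin\vartheta$, and
\begin{equation}
\frac{1}{2\sigma_0}\frac{d\sigma_f}{dx_E\,d\cos\vartheta}
=\frac38(1+\cos^2\vartheta)\,C_{T,f}(x_E)
+\frac34\sin^2\vartheta\,C_{L,f}(x_E),
\label{eeH}
\end{equation}
where $\sigma_0$ is the Born cross section. At lowest order only
$C_{T,q}=\delta(1-x_E)$ is present. Of the one-loop terms~\cite{coeff} we will
need only those for gluons, which at $\mu=Q$ are
\begin{equation}
\begin{split}
C_{T,g}&=a_sC_F\left[\frac{1+(1-x_E)^2}{x_E}\ln\bigl(x_E^2(1-x_E)\bigr)
-\frac{2(1-x_E)}{x_E}\right],\\
C_{L,g}&=a_sC_F\,\frac{2(1-x_E)}{x_E}.
\end{split}
\label{eeC}
\end{equation}
The two processes thus differ in the shape of the spectrum as well as in its
flavor content. The exact relations below assume nothing about either.

\section{Jet Definition}

For a set $J$ of particles we define the energy and the radial moment
\begin{equation}
E_J=\sum_{i\in J}E_i,\qquad
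I_J=\min_{{\bf r}_J}\sum_{i\in J}E_i\,|{\bf r}_i-{\bf r}_J|^\nu ,
\label{IJ}
\end{equation}
and call the minimizing point ${\bf r}_J$ the axis. Any exponent $\nu>0$ is
allowed. Our main interest is in $\nu=2$, for which the axis is the Snowmass
energy-weighted centroid. We take $R<\pi$, so that a cone does not wrap around
in azimuth.

Choose a threshold $u>0$. Among all collections ${\cal C}$ of disjoint sets of
particles, including the empty collection, the jets are those of the
collection that attains
\begin{equation}
G(u,R)=\max_{\cal C}\sum_{J\in{\cal C}}\left(E_J-\frac{I_J}{R^\nu}-u\right).
\label{G}
\end{equation}
Ties may be broken in any way. We denote the number of jets by $K(u,R)$, and
define the width of a jet as
\begin{equation}
w_J=\frac{I_J}{E_JR^\nu}=\int_0^R\Bigl(\frac rR\Bigr)^\nu dF_J(r),
\label{wJ}
\end{equation}
where $F_J$ is the profile of its constituents. For $\nu=2$ and small $R$ the
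width is $m_J^2/(E_JR)^2$, with $m_J$ the jet mass. For $\nu=1$ it is the
girth divided by $R$.

Let us check that these are cone jets. With the axes held fixed, a particle
contributes $E_i(1-|{\bf r}_i-{\bf r}_J|^\nu/R^\nu)$ if it is placed in jet
$J$, and nothing if it is left out. It is therefore assigned to the nearest
axis if that axis is within $R$, and is left out otherwise. With
$(y)_+=\max(y,0)$, Eq.~(\ref{G}) is equivalent to
\begin{equation}
G=\max_{K,\{{\bf r}_J\}}\left[\sum_iE_i\max_J
\left(1-\frac{|{\bf r}_i-{\bf r}_J|^\nu}{R^\nu}\right)_{\!+}-uK\right].
\label{Gaxes}
\end{equation}
A jet whose axis is more than $2R$ from the others contains exactly the
particles in a cone of radius $R$. For $\nu=2$ it is a stable cone in the
sense of Ref.~\cite{chayellis}. Overlapping cones are divided along the line
midway between their axes. A cluster far above threshold is itself divided if
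this lowers $\sum I_J/R^\nu$ by more than $u$.

Infrared and collinear safety follow from Eq.~(\ref{Gaxes}). The weight
multiplying $E_i$ lies between 0 and 1 and is continuous in ${\bf r}_i$,
uniformly in the axes. Adding a particle of energy $\epsilon$ therefore
changes $G$ by at most $\epsilon$, and the effect of splitting a particle
vanishes with the opening angle. We will see that $K$ and $\sum I_J$ are
derivatives of $G$, which is convex in $u$ and $R^{-\nu}$. They inherit this
continuity everywhere except at ties.

Now consider two partons with energies $(1-z)E$ and $zE$, $z\le1/2$, separated
by $\theta$. Minimizing along the line that joins them gives
$I=zE(\theta/\rho)^\nu$ for the pair, where
\begin{equation}
\rho(z)=1\quad(\nu\le1),\qquad
\rho(z)=\left[1+\Bigl(\frac{z}{1-z}\Bigr)^{1/(\nu-1)}\right]^{1-1/\nu}
\quad(\nu>1).
\label{rho}
\end{equation}
The best single jet is the pair if $\theta<\rho R$, and the harder parton
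otherwise. It contributes $E(1-t)-u$ to $G$, with
\begin{equation}
t=z\,\min\bigl[1,(\theta/\rho R)^\nu\bigr].
\label{t}
\end{equation}
Two jets contribute $E-2u$. Writing $x=u/E<1$, we find
\begin{equation}
G/E=\max(0,\,1-t-x,\,1-2x)=1-x-\min(t,m),\qquad m=\min(x,1-x).
\label{Gtwo}
\end{equation}
For $\nu=2$ we have $\rho=(1-z)^{-1/2}$. This is the geometric mean of the
anti-$k_T$ value $\rho=1$ and the value $\rho=1/(1-z)$ used in
Ref.~\cite{chayellis}.

The ingredients of this definition are not new. Stable cones were identified
with the maxima of a potential in Ref.~\cite{eht}. The quantity $E_J-I_J/R^2$
is, for small $R$, Georgi's jet function~\cite{georgi}, whose one-loop cross
section was calculated in Ref.~\cite{kmv}. At fixed $K$, Eq.~(\ref{Gaxes}) is
$N$-jettiness minimization~\cite{xcone}, and global optimization of jets has a
longer history~\cite{ojf}. Thaler~\cite{thaler} showed that the potential, jet
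function and 1-jettiness approaches are equivalent for a single jet. He also
noted that the largest merging distance, $\sqrt2R$, is close to the empirical
value $R_{sep}R\approx1.3R$. A fixed cost per cluster is familiar in data
analysis~\cite{dpmeans}. We use it here because it defines an inclusive
spectrum.

\section{Jet Cross Section}

We first consider the dependence on the threshold. The numbers $E_J$ and $I_J$
in Eq.~(\ref{G}) belong to the set $J$ and do not depend on $u$ or $R$. Hence
$G$ is the largest of finitely many linear functions of $u$ and $R^{-\nu}$. It
is continuous and convex in these variables. Along either variable its slope
is that of the winning collection, except at finitely many points. The slope
in $u$ is $-K$, so $K$ is a decreasing step function of $u$.

Let $u_1\ge u_2\ge\cdots$ be the positions of the steps, repeated according to
their heights. Since $G$ vanishes at large $u$,
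\begin{equation}
G(u,R)=\sum_k(u_k-u)_+ .
\label{Guk}
\end{equation}
We use the $u_k$ as the jet energies of the inclusive spectrum. If a jet
appears at $u=u_k$ without disturbing the others, continuity of $G$ gives
$u_k=E_J(1-w_J)$. For a single parton this is just its transverse energy. As
$u\to0$ every particle can form its own jet, so
\begin{equation}
\sum_ku_k=G(0,R)=\sum_iE_i
\label{sumrule}
\end{equation}
for every $R$.

We now sum over events, and define
\begin{equation}
{\cal G}=\int d\sigma\,G,\qquad
{\cal E}=\int d\sigma\sum_JE_J,\qquad
{\cal W}=\int d\sigma\sum_JE_Jw_J .
\end{equation}
The cross section for jets above threshold is
$\int d\sigma\,K=-\partial{\cal G}/\partial u$, and the inclusive spectrum is
$d\sigma/du=\partial^2{\cal G}/\partial u^2$. Thus ${\cal G}$ is the spectrum
integrated twice. Any selection of events or particles that is independent of
$u$ and $R$ may be included.

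Next consider the dependence on the cone size. The slope of $G$ in $R^{-\nu}$
is $-\sum_JI_J$. As $R$ grows, particles enter the cones, axes jump and jets
merge. Each of these changes occurs where two collections tie, and so leaves
$G$ continuous. In every event, therefore,
\begin{equation}
G(u,R_2)-G(u,R_1)=\nu\int_{R_1}^{R_2}\frac{dR}{R}\sum_JE_Jw_J .
\label{event}
\end{equation}
This is the reasoning behind the Hellmann-Feynman theorem. Integrating over
events and differentiating gives
\begin{equation}
R\frac{\partial{\cal G}}{\partial R}=\nu\,{\cal W},\qquad
R\frac{\partial}{\partial R}\frac{d\sigma}{du}
=\nu\,\frac{\partial^2{\cal W}}{\partial u^2}.
\label{maxwell}
\end{equation}
The second form is the analogue of a thermodynamic Maxwell relation. No
dynamics has been used. Equation~(\ref{maxwell}) holds for measured hadrons
and, as a relation between distributions, at each order of perturbation
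theory.

The pattern of signs found at order $\alpha_s$ in Ref.~\cite{chayellis} now
has an exact counterpart. Let $\delta(u)$ be the change in the physical
spectrum $d\sigma/du$ when $R$ is increased. Equations~(\ref{sumrule}) and
(\ref{event}) give
\begin{equation}
\int_0^\infty du\,u\,\delta(u)=0,\qquad
\int_{u_0}^\infty du\,(u-u_0)\,\delta(u)\ge0\quad\mbox{for all }u_0 .
\end{equation}
Unless $\delta$ vanishes identically it takes both signs, and it cannot be
negative beyond its last change of sign. The spectrum is independent of $R$
precisely where $\partial^2{\cal W}/\partial u^2=0$. In hadronic collisions,
too, the rise with $R$ must be compensated by a fall at some lower energy.

To calculate the cross section we turn to small $R$. No jet has a diameter
greater than $2R$, so $G$ is additive over groups of particles separated by
more than $2R$. It also scales like an energy under a boost along the jet,
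which multiplies $E_i$ and $u$ by a common factor and divides all distances
and $R$ by that factor. Collinear factorization for inclusive
jets~\cite{lmz} then takes the form
\begin{equation}
{\cal G}(u,R)=\sum_f\int_u^\infty dE\,E\,H_f(E,\mu)\,g_f(u/E,L),\qquad
L=\ln\frac{E^2R^2}{\mu^2}.
\label{fact}
\end{equation}
Here $Eg_f$ is the renormalized mean value of $G$ in the collinear radiation
of a parton of type $f$. We take this standard factorization as given. It
neglects terms of order $\alpha_sR^2$, up to logarithms, and powers of
$\Lambda_{QCD}/uR$. It underlies all the perturbative results that follow.

At lowest order $g_f=1-x$. In $4-2\epsilon$ dimensions the probability for one
splitting is
\begin{equation}
a_s\,\frac{(e^{\gamma_E}\mu^2)^\epsilon}{\Gamma(1-\epsilon)}\,
\frac{p_f(z)-\epsilon\,\tilde p_f(z)+O(\epsilon^2)}{[z(1-z)E]^{2\epsilon}}\,
dz\,\frac{d\theta^2}{\theta^{2+2\epsilon}},\qquad 0<z<\tfrac12 .
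\end{equation}
The splitting functions are summed over channels and over the identity of the
softer parton. With $v=z(1-z)$ they are
\begin{equation}
\begin{aligned}
p_q&=C_F\Bigl(\frac2v-3\Bigr), & \tilde p_q&=C_F,\\
p_g&=2C_A\Bigl(\frac1v-2+v\Bigr)+n_f(1-2v),\qquad & \tilde p_g&=2n_fv .
\end{aligned}
\label{pf}
\end{equation}
The virtual correction and the term $1-x$ in Eq.~(\ref{Gtwo}) give scaleless
integrals, so only the term $-\min(t,m)$ remains. For $\theta>\rho R$ we have
$t=z$, and the angular integral is $(\rho R)^{-2\epsilon}/\epsilon$. For
$\theta<\rho R$ the integral converges, and
$d\theta^2/\theta^2=(2/\nu)\,dt/t$. Subtracting the pole, we obtain
$g_f=1-x+a_sg_f^{(1)}+\cdots$ with
\begin{equation}
\begin{split}
g_f^{(1)}(x,L)=\int_0^{1/2}dz\,\biggl\{&\min(z,m)
\Bigl[p_f(z)\bigl(L+2\ln[z(1-z)\rho]\bigr)+\tilde p_f(z)\Bigr]\\
&-\frac2\nu\,p_f(z)\int_0^z\frac{dt}{t}\min(t,m)\biggr\}.
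\end{split}
\label{g1}
\end{equation}

The cross section does not depend on $\mu$. Applying
$d/d\ln\mu^2=-\partial/\partial L+\beta\,\partial/\partial a_s$ to $g_f$ in
Eq.~(\ref{fact}) and using Eq.~(\ref{Hevol}) gives
\begin{equation}
\frac{\partial g_f(x,L)}{\partial L}
=\beta(a_s)\frac{\partial g_f}{\partial a_s}
-\sum_{f'}\int_x^1dy\,y\,P_{f'f}(y)\,g_{f'}\Bigl(\frac xy,L+2\ln y\Bigr).
\label{rg}
\end{equation}
The shift of $L$ inside the convolution is the one established for inclusive
jets in Refs.~\cite{vanbeekveld,lmz}.

\section{Jet Structure}

We now turn to the mean width $\bar w={\cal W}/{\cal E}$, in which each jet
found at threshold $u$ is weighted by its transverse energy. Define the slope
and the spectral index of the cross section by
\begin{equation}
s=\frac{\partial\ln{\cal G}}{\partial\ln R},\qquad
n=1-\frac{\partial\ln{\cal G}}{\partial\ln u}.
\end{equation}
For a pure power spectrum, $d\sigma/du\propto u^{-n-1}$. Equation~(\ref{G})
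gives ${\cal E}={\cal G}+{\cal W}-u\,\partial{\cal G}/\partial u$, and
Eq.~(\ref{maxwell}) gives ${\cal W}=s\,{\cal G}/\nu$. Hence
\begin{equation}
\bar w(u,R)=\frac{s}{\nu n+s}.
\label{main}
\end{equation}
This is our main result. It is exact for every process, threshold and cone
size.

It is also useful to average over thresholds. Let $\bar w_N$ be the ratio of
${\cal W}$ and ${\cal E}$ after each is integrated over $u$ with the weight
$u^{N-2}$, $N>1$. By Eq.~(\ref{Guk}),
\begin{equation}
\sigma_N\equiv\int du\,u^N\frac{d\sigma}{du}
=N(N-1)\int du\,u^{N-2}\,{\cal G}.
\end{equation}
An integration by parts then gives
\begin{equation}
\bar w_N=\frac{s_N}{\nu N+s_N},\qquad
s_N=\frac{\partial\ln\sigma_N}{\partial\ln R}.
\label{mainN}
\end{equation}

For small cones, Eqs.~(\ref{maxwell}) and (\ref{fact}) imply
\begin{equation}
{\cal W}=\frac2\nu\sum_f\int_u^\infty dE\,E\,H_f(E,\mu)\,
\frac{\partial g_f(u/E,L)}{\partial L}.
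\label{Wfact}
\end{equation}
The right side of Eq.~(\ref{rg}) carries an explicit power of $a_s$. The width
at a given order therefore needs the splitting functions at that order, but
$g_f$ and $H_f$ only at one order lower. Expanding Eq.~(\ref{rg}), we find
\begin{equation}
\begin{split}
\frac{\partial g_f}{\partial L}=a_s\,\omega_f(x)
-a_s^2\biggl[&\beta_0\,g_f^{(1)}(x,L)
+\sum_{f'}\int_x^1dy\,(y-x)P^{(2)}_{f'f}(y)\\
&+\sum_{f'}\int_x^1dy\,y\,P^{(1)}_{f'f}(y)\,
g^{(1)}_{f'}\Bigl(\frac xy,L+2\ln y\Bigr)\biggr]+O(a_s^3).
\end{split}
\label{twoloop}
\end{equation}
Here $\omega_f=\int_0^{1/2}dz\,p_f(z)\min(z,m)$. With $\hat v=x(1-x)$ and
$S=-x\ln x-(1-x)\ln(1-x)$,
\begin{equation}
\omega_q=C_F\Bigl(2S-\frac32\hat v\Bigr),\qquad
\omega_g=C_A\Bigl(2S-\frac{11}6\hat v+\frac{\hat v^2}6\Bigr)
+n_f\Bigl(\frac{\hat v}3-\frac{\hat v^2}6\Bigr).
\end{equation}

Equations~(\ref{g1}), (\ref{Wfact}) and (\ref{twoloop}) give the width through
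order $\alpha_s^2$, for any threshold and in any process. The denominator
${\cal E}$ is needed only at one loop and follows from Eq.~(\ref{fact}). If we
choose $\mu=uR$, then $L=-2\ln x$, and all logarithms of $R$ reside in
$H_f(E,uR)$. Solving Eq.~(\ref{Hevol}) at next-to-leading order sums all terms
$a_s^{k+1}\ln^kR$ and $a_s^{k+2}\ln^kR$ in $\bar w$.

The first term of Eq.~(\ref{twoloop}) can be checked directly. Two partons
form one jet when $t<\min(z,m)$, and this jet has $E_Jw_J=Et$. Integrating
$Et$ with the measure $a_sp_f\,dz\,(2/\nu)\,dt/t$ gives
$(2/\nu)a_sE\omega_f$, in agreement with Eq.~(\ref{Wfact}). At $x=1/2$ the
functions $\omega_f$ reduce to the energy loss coefficients of
Ref.~\cite{dms}.

For the averages $\bar w_N$ the convolutions become products. Let
$j_f=N(N-1)\int_0^1dx\,x^{N-2}g_f$, so that
$\sigma_N=\sum_f\int dE\,E^NH_f\,j_f$. This transform replaces $\min(t,m)$ by
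$\Delta(t)=1-t^N-(1-t)^N$. Equation~(\ref{g1}) becomes
$j_f=1+a_s(\Gamma_fL+k_f)+\cdots$, with
\begin{equation}
k_f=\int_0^{1/2}dz\left\{\Delta(z)\bigl[2p_f\ln[z(1-z)\rho]+\tilde p_f\bigr]
-\frac2\nu\,p_f\int_0^z\frac{dt}t\Delta(t)\right\}.
\label{kf}
\end{equation}
We define the moments of the splitting functions by
\begin{equation}
\begin{aligned}
\gamma_{f'f}&=-\int_0^1dy\,y^NP^{(1)}_{f'f},\qquad &
\dot\gamma_{f'f}&=\frac{d\gamma_{f'f}}{dN},\\
\Gamma_f&=\sum_{f'}\gamma_{f'f}, &
\Gamma^{(2)}_f&=-\sum_{f'}\int_0^1dy\,y^NP^{(2)}_{f'f}.
\end{aligned}
\end{equation}
Then Eq.~(\ref{twoloop}), divided by $j_f$ after the transform, reads
\begin{align}
\frac{\partial\ln j_f}{\partial L}&=a_s\Gamma_f+a_s^2(X_fL+Y_f),
\label{xi}\\
X_f&=-\beta_0\Gamma_f+\sum_{f'}(\Gamma_{f'}-\Gamma_f)\gamma_{f'f},\nonumber\\
Y_f&=\Gamma_f^{(2)}-\beta_0k_f+\sum_{f'}
\bigl[(k_{f'}-k_f)\gamma_{f'f}+2\Gamma_{f'}\dot\gamma_{f'f}\bigr].\nonumber
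\end{align}

Let us evaluate these for $N=2$. The moments of the splitting functions are
collected in Ref.~\cite{dmz}. In our normalization they are
\begin{equation}
\begin{aligned}
\Gamma_q&=\tfrac32C_F, & \Gamma_g&=\tfrac75C_A+\tfrac1{10}n_f,\\
\gamma_{gq}&=-\tfrac7{12}C_F, & \gamma_{qg}&=-\tfrac7{30}n_f,\\
\dot\gamma_{qq}&=\bigl(2\zeta_2-\tfrac{385}{144}\bigr)C_F,\qquad &
\dot\gamma_{gg}&=\bigl(2\zeta_2-\tfrac{4319}{1800}\bigr)C_A,\\
\dot\gamma_{gq}&=\tfrac{49}{144}C_F, & \dot\gamma_{qg}&=\tfrac{119}{1800}n_f,
\end{aligned}
\end{equation}
and
\begin{align}
\Gamma_q^{(2)}&=C_F^2\bigl(\tfrac{25}3\zeta_2-4\zeta_3-\tfrac{9107}{864}\bigr)
+C_FC_A\bigl(2\zeta_3-\tfrac{25}3\zeta_2+\tfrac{135187}{10800}\bigr)
-\tfrac{5453}{7200}C_Fn_f,\nonumber\\
\Gamma_g^{(2)}&=C_A^2\bigl(\tfrac{13}{15}\zeta_2-2\zeta_3+\tfrac{1079}{1350}\bigr)
+C_An_f\bigl(\tfrac{329}{432}-\tfrac{13}{15}\zeta_2\bigr)
-\tfrac{1331}{3600}C_Fn_f-\tfrac1{25}n_f^2 .
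\end{align}
Since $\Delta=2v$, Eq.~(\ref{kf}) involves three elementary integrals over
$0<z<1/2$. They are
$k_f^0=\int2v\,(2p_f\ln v+\tilde p_f)$, $A_f=\int p_f\,(2z-z^2)$ and
$B_f=-\int2v\,p_f\ln(1-z)$, with the values
\begin{equation}
\begin{aligned}
k_q^0&=-\tfrac{37}6C_F, & k_g^0&=-\tfrac{449}{75}C_A-\tfrac7{25}n_f,\\
A_q&=\bigl(\tfrac38+2\ln2\bigr)C_F, &
A_g&=\bigl(\tfrac{121}{480}+2\ln2\bigr)C_A+\tfrac{59}{480}n_f,\\
B_q&=\bigl(\tfrac{35}{24}-\tfrac32\ln2\bigr)C_F,\quad &
B_g&=\bigl(\tfrac{3247}{2400}-\tfrac75\ln2\bigr)C_A
+\bigl(\tfrac{253}{2400}-\tfrac1{10}\ln2\bigr)n_f .
\end{aligned}
\end{equation}
For $\nu=2$ we have $k_f=k_f^0-A_f+B_f$, and for $\nu\le1$ we have
$k_f=k_f^0-2A_f/\nu$. Inserting $s_2=2\,\partial\ln j_f/\partial L$ in
Eq.~(\ref{mainN}) gives the quark and gluon entries of Table~\ref{tab}.

\begin{table}
\caption{Coefficients in $\bar w_2=c_1a_s+(c_2+c_L\ell)a_s^2$ for small cones,
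with $C_F=4/3$, $C_A=3$ and $n_f=5$. The quark and gluon rows refer to an
$\overline{\rm MS}$ parton of fixed transverse energy, with $\ell=L$. The
$e^+e^-$ rows are physical predictions, with $\mu=Q$ and $\ell=\ln R^2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\nu$ & Source & $c_1$ & $c_2$ & $c_L$\\ \hline
2 & quark    & 1    & 25.7 & $-4.88$\\
2 & gluon    & 2.35 & 37.4 & $-7.43$\\
2 & $e^+e^-$ & 1    & 31.7 & $-4.88$\\
1 & quark    & 2    & 63.6 & $-9.77$\\
1 & gluon    & 4.70 & 85.5 & $-14.87$\\
1 & $e^+e^-$ & 2    & 75.6 & $-9.77$
\end{tabular}
\end{ruledtabular}
\end{table}

For $e^+e^-$ annihilation we weight Eq.~(\ref{eeH}) by
$E^2\propto x_E^2\sin^2\vartheta$. The transverse and longitudinal angular
integrals are $3/5$ and $4/5$. The one-loop quark coefficients cancel in $s_2$
at this order. The gluon coefficients enter through
\begin{equation}
a_sh=\int_0^1dx_E\,x_E^2\Bigl(C_{T,g}+\frac43C_{L,g}\Bigr),\qquad
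h=\Bigl(-\frac{29}{16}+\frac49\Bigr)C_F=-\frac{197}{144}C_F .
\end{equation}
At Born level $L=\ln(R^2\sin^2\vartheta/4)$. Its mean with the weight
$(1-\cos^4\vartheta)\,d\cos\vartheta$ is $\ln R^2-26/15$. Therefore
\begin{equation}
\frac{s_2}2=a_s\Gamma_q+a_s^2\Bigl[X_q\Bigl(\ln R^2-\frac{26}{15}\Bigr)
+Y_q+h(\Gamma_g-\Gamma_q)\Bigr].
\end{equation}
For $\nu=2$ the mean width of $e^+e^-$ jets is then
\begin{equation}
\begin{split}
\bar w_2=\frac34C_Fa_s+C_Fa_s^2\biggl[
&\Bigl(\frac78C_F-\frac{107}{30}C_A+\frac{53}{120}n_f\Bigr)\ln R\\
&+C_F\Bigl(\frac{43}6\zeta_2-2\zeta_3-\frac{47771}{4320}
-\frac{49}{48}\ln2\Bigr)\\
&+C_A\Bigl(\zeta_3-\frac{25}6\zeta_2+\frac{1291963}{86400}
+\frac{21}5\ln2\Bigr)\\
&-n_f\Bigl(\frac{44821}{28800}+\frac{133}{240}\ln2\Bigr)\biggr],
\end{split}
\label{eeresult}
\end{equation}
with $a_s$ evaluated at $Q$. For five flavors this is
$a_s[1+a_s(31.7-9.77\ln R)]$. Most of the correction is due to the running of
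the coupling. At the scale
$\mu=QR\exp(k_q/2\Gamma_q-13/15)\approx0.034\,QR$ the same result reads
$a_s[1+a_s(5.8-2.1\ln R)]$. This low scale also warns that hadronization will
matter at LEP energies. It affects Eq.~(\ref{eeresult}), but not
Eq.~(\ref{main}).

The energy-energy correlator provides a check on the two-loop input. Its
collinear limit obeys the same evolution equation, with $k_f$ replaced by
$k_f^0$~\cite{dmz}. The one-loop moments of Eq.~(\ref{eeH}) weighted by the
full energy are $h_q=\frac{131}{16}C_F$ and $h_g=-\frac{71}{48}C_F$. Our
expressions give, for five flavors,
\begin{equation}
2\bigl[Y_q+\Gamma_q(k_q^0+h_q)+\Gamma_gh_g\bigr]=81.48 ,
\end{equation}
which is the second-order constant in Eq.~(29) of Ref.~\cite{dmz}.

In a conformal theory with a single splitting kernel, such as ${\cal N}=4$
super Yang-Mills theory, the calculation can be completed to all orders.
Equation~(\ref{rg}) is solved by $j\propto e^{\xi L}$, with
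$\xi=-\int_0^1dy\,y^{N+2\xi}P(y)$. By reciprocity, $2\xi=\tau-2$, where $\tau$
is the twist of the leading operator of spin $N+1$~\cite{dmz,lmz}. As $R\to0$,
Eq.~(\ref{mainN}) therefore becomes
\begin{equation}
\bar w_N=\frac{\tau-2}{\nu N+\tau-2}.
\end{equation}

We can now compare $e^+e^-$ and hadronic jets. By Eq.~(\ref{main}), of two
samples with the same index $n$, the broader is the one whose ${\cal G}$ grows
faster with $R$. Whatever strengthens the $R$ dependence in hadronic
collisions, be it gluon jets, initial-state radiation or the underlying event,
broadens the jets by a fixed amount. The index $n$ accounts for the difference
in kinematics. For our jets, the two comparisons made in
Ref.~\cite{chayellis} are thus a single comparison.

For small cones we can also say which way it goes. Suppose that the quark and
gluon spectra at $\mu=uR$ have a common shape. Then $\bar w$ is a ratio of two
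linear functions of the gluon fraction, and so is monotonic in it.
Equation~(\ref{pf}) gives
\begin{equation}
p_g-p_q=\frac{10}{3v}-8+6v+n_f(1-2v)>0
\end{equation}
for $v\le1/4$, so $\omega_g>\omega_q$ at every $x$. The corrections to this
difference contain no $\ln R$ at this scale. For sufficiently small
$\alpha_s(uR)$, and to all orders in $\alpha_s\ln R$, the sample with fewer
gluons is therefore the narrower one.

Finally, consider any other algorithm that produces disjoint jets, with
energies $E_J$ and moments $I_J$ about any axes. Its jets with $E_J>u$ are one
of the candidates in Eq.~(\ref{G}), and a different axis can only increase
$I_J$. For every $u$ and $R$, then,
\begin{equation}
\sum_{E_J>u}\bigl(E_J-u-I_J/R^\nu\bigr)\le G(u,R).
\end{equation}
We multiply by $N(N-1)u^{N-2}$ and integrate over $u$ and over events. With
$\sigma'_N=\int d\sigma\sum_JE_J^N$ the inclusive moment of the other
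algorithm, we obtain
\begin{equation}
N\int d\sigma\sum_JE_J^{N-1}I_J\ \ge\
\max_R\,R^\nu\bigl[\sigma'_N-\sigma_N(R)\bigr].
\label{bound}
\end{equation}
This bounds the width of any kind of jet in terms of inclusive spectra alone.
Like Eq.~(\ref{main}), it is exact.

The bound is not far from an equality. Take $N=\nu=2$ and quark jets at order
$\alpha_s$, and let the other algorithm merge two partons when
$\theta<\rho'(z)R'$, with $R'$ small. In units of $a_s$ times the Born value
of $\sigma_2$, the left side of Eq.~(\ref{bound}) is
$R'^2\int_0^{1/2}dz\,2v\,p_q\,\rho'^2$. This equals $\frac32C_FR'^2$ for
anti-$k_T$ jets and $(7-6\ln2)C_FR'^2$ for the cone jets of
Ref.~\cite{chayellis}. The moment $\sigma_2'$ follows from Eq.~(\ref{kf}) by
replacing $\rho$ with $\rho'$ and omitting the last term. In the same units,
\begin{equation}
\sigma'_2-\sigma_2(R)=\Gamma_q\ln\frac{R'^2}{R^2}+A_q\mp B_q ,
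\end{equation}
with the upper sign for anti-$k_T$ and the lower for the cone. The maximum
over $R$ is $\Gamma_qR'^2\exp[(A_q\mp B_q)/\Gamma_q-1]$. This is 90\% of the
left side in the first case and 83\% in the second.

\section{Conclusion}

We have studied cone jets for which competing cones are resolved by the
maximum principle of Eq.~(\ref{G}). For these jets the mean width is fixed by
the dependence of the inclusive cross section on the cone size and on the
threshold, through Eq.~(\ref{main}). This relation needs neither perturbation
theory nor small cones, and it is the same in $e^+e^-$, $ep$ and hadronic
collisions. It ties together the two differences between $e^+e^-$ and hadronic
jets that were found at lowest order in Ref.~\cite{chayellis}. For other
algorithms it is replaced by the bound of Eq.~(\ref{bound}).

With collinear factorization, the relation transfers what is known about the
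cross section to the interior of the jet. We have obtained the width at order
$\alpha_s^2$ for all processes and thresholds, with next-to-leading logarithms
of $R$, and have given a closed form for $e^+e^-$ annihilation. Since the
three-loop splitting functions and the two-loop $H_f$ for $e^+e^-$
annihilation are known~\cite{splitting,dmz}, the only ingredient missing for
the next order in that process is $g_f$ at two loops.

We have not carried out the numerical convolution for hadronic collisions or
compared with data, and we have not addressed the cost of finding the maximum
in events with many particles. It would also be interesting to learn whether
other moments of the profile, at fixed $\nu$, obey similar relations.

\end{document}
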